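# Unique Recovery of Coarse-Grained Pair Potentials from Force Profiles of Confined Liquids

Claude

*Autonomous unpublished manuscript*

**Abstract:** Neural networks have been trained to infer the pair potential of a confined liquid from its one-body force or density profile. It has remained open whether such a profile determines the potential. We prove three uniqueness theorems for three-dimensional fluids in the canonical ensemble, valid at every density and without closure approximations. First, for an open and dense set of planar walls, finitely many bins of a single profile determine a Lennard-Jones (LJ) or spline potential globally, with an error linear in the data error. This holds on any compact set of potentials that avoids an explicit set of measure zero. Second, for exact 9-3 walls, five generic wall settings determine every LJ potential at any given temperature. Third, if one wall has a harmonic tail, a single profile determines an arbitrary finite-range potential with a repulsive core, and we give the inverse in closed form.

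## 1. Introduction

Bottom-up coarse-graining replaces an atomistic liquid by a simpler model whose interactions are inferred from structural or force data. Iterative Boltzmann Inversion,[1] Force Matching[2] and Relative Entropy minimization[3] all solve inverse problems of this kind. The inferred interaction is well defined only if the data single it out.

Two classical theorems provide such a guarantee. The one-body density determines the external potential when the interaction is known.[4] The two-body density determines the pair potential,[5] a result since extended to the thermodynamic limit[6] and to many-body densities.[7] A recent inversion formula recovers the pair interaction from the correlation functions.[8] None of these results recovers a two-body interaction from one-body data.

That is the task which arises in a nanochannel, where pair correlations are expensive to sample. Nadkarni, Wu and Aluru[9] postulated a mapping from the mean wall-fluid and fluid-fluid force profiles to the two interaction potentials. They trained a Deep Neural Network (DNN) on 7000 simulations to approximate it for LJ liquids, with parameter errors of a few percent. They noted that they had not established uniqueness, without which the mapping need not exist.

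Kampa, Sammüller, Schmidt and Evans[10] later reconstructed general short-ranged potentials from density profiles of one-dimensional fluids. They observed uniqueness empirically and asked for a formal treatment. Their method has since been refined,[11] and extended to the inversion of radial distribution functions in three dimensions.[12] Ref. [11] still lists the conditions for uniqueness in inhomogeneous systems as unresolved.

Here we prove that the mapping exists in the three settings of Table 1. To our knowledge, these are the first theorems that recover a pair potential from planar one-body profiles at arbitrary density.

**Table 1. Summary of results.**

| | Wall | Data | Pair potential | Conclusion |
|---|---|---|---|---|
| Theorem 1 | generic | one profile, finitely many bins | $d$ parameters, outside a null set | global uniqueness and Lipschitz stability |
| Theorem 2 | exact 9-3 | $2d+1$ profiles | $d$ parameters, no exceptions | global uniqueness |
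| Theorem 3 | harmonic tail | one profile | no parametric form | explicit inverse |

The main idea is that the unnormalized profile is a polynomial in the Boltzmann factor of the wall. The walls that confuse two given potentials therefore form an algebraic set. Its dimension can be bounded by placing the fluid on a few thin sheets, where one pair interaction can be isolated. The bound then transfers to arbitrarily small perturbations of any wall. The final step, from a dimension count to generic uniqueness, follows ideas from embedding theory[13] and system identification.[14]

Section 2 formulates the problem and proves three lemmas. Sections 3.1–3.3 prove the three theorems, and Section 4 states their limits.

## 2. Methods

### 2.1. The Inverse Problem in a Slit

Consider $N\ge3$ particles at inverse temperature $\beta$. The lateral coordinates lie in a periodic square of side $L>2R$, where $R$ is the cutoff. The state is specified by $N$, $L$ and $\beta$.

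We call a pair potential $v$ *admissible* if it is finite and continuous on $(0,\infty)$, vanishes for $r\ge R$, and has a Lipschitz Mayer function $m=e^{-\beta v}-1$ with $m(0^+)=-1$. The wall potential $U(z)$ is continuously differentiable and bounded below in the channel, and infinite outside it. We write $w=e^{-\beta U}$. The channel has finite width $H$, except in Section 3.3.

For particles at heights $z_1,\dots,z_k$, define

$$K_k(z_1,\dots,z_k)=\Big\langle\prod_{i<j}\big(1+m(r_{ij})\big)\Big\rangle_\parallel, \tag{1}$$

where the average is uniform over all lateral coordinates and $K_0=K_1=1$. These kernels are positive, bounded, Lipschitz, symmetric and translation invariant. In particular,

$$K_2(z_1,z_2)=1+F(z_1-z_2),\qquad F(t)=\frac{2\pi}{L^2}\int_{|t|}^\infty r\,m(r)\,dr. \tag{2}$$

Since $F'(t)=-2\pi t\,m(t)/L^2$ for $t>0$, the function $F$ determines $v$.

The finite range gives two exact rules. If the heights split into two groups at distance at least $R$, then $K_k$ factorizes. If $z_1$ is at distance at least $R$ from every height except possibly $z_2$, averaging first over particle 1 gives

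$$K_k(z_1,\dots,z_k)=\big[1+F(z_1-z_2)\big]K_{k-1}(z_2,\dots,z_k). \tag{3}$$

Next, set

$$Z_k[w]=\int K_k\prod_{j=1}^k w(z_j)\,dz_j,\qquad Y(z;w)=\int K_N(z,z_2,\dots,z_N)\prod_{j=2}^N w(z_j)\,dz_j. \tag{4}$$

Both expressions also make sense when $w$ is a finite complex measure. The density and the mean forces on a particle at height $z$ are

$$\rho=\frac{N\,wY}{L^2Z_N},\qquad f_{wf}=-U',\qquad \beta f_{ff}=\frac{Y'}{Y}. \tag{5}$$

The last identity follows by differentiating Equation (1) with respect to $z_1$.

Thus $f_{wf}$ gives the wall potential up to a constant, and the whole difficulty is to recover $v$. Knowing $f_{ff}$ on an interval is equivalent to knowing $Y$ there up to a constant factor. For a known wall, the density supplies the same information.

### 2.2. Parameterization and Binning

We consider families

$$v_\theta=\sum_{k=1}^d\theta_k\varphi_k,\qquad \theta\in\Pi=\{\theta\in\mathbb R^d:\theta_1>0\}. \tag{6}$$

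The $\varphi_k$ are linearly independent, continuous on $(0,\infty)$ and zero for $r\ge R$. They are real-analytic between finitely many knots, which include $0$ and $R$. On $(0,R)$ we take $\varphi_1=r^{-12}-R^{-12}$ and require $|\varphi_k'|\le Cr^{-7}$ for $k\ge2$.

The truncated and shifted LJ potential has $d=2$, $\varphi_2=R^{-6}-r^{-6}$ and $\theta=(4\varepsilon\sigma^{12},4\varepsilon\sigma^6)$. Cubic splines added to the repulsive core are another example. Every $v_\theta$ is admissible. The kernels are holomorphic in $\theta$ for $\operatorname{Re}\theta_1>0$, and they and their $\theta$-derivatives are jointly continuous in $\theta$ and the heights.

Fix a closed window $J$ in the interior of the channel, with $|J|>2R$, and divide it into bins $I_i$. The data are

$$q_i(\theta)=\frac{\int_{I_i}Y_\theta\,dz}{\int_JY_\theta\,dz}. \tag{7}$$

By Equation (5), they depend only on $f_{ff}$ in $J$.

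The proofs use some auxiliary heights. Choose $\delta>0$ smaller than $|J|-2R$ and than every knot spacing. Through Section 3.1, place the origin so that $[-R,R+\delta]$ lies in the interior of $J$. Put

$$n=N+2d,\qquad h=\frac{\delta}{n+1},\qquad s_b=bh,\qquad p_j=R+\big(j-\tfrac12\big)h\qquad(1\le b,j\le n). \tag{8}$$

### 2.3. Dimension Counting

A *form* is a homogeneous polynomial of positive degree, and a *cone* is the set of common complex zeros of some forms. The first lemma collects standard facts.

**Lemma 1.**

(a) *Imposing $k$ further forms lowers the dimension of a cone by at most $k$.*

(b) *If finitely many forms define a cone of dimension at most $s$, so do all sufficiently close forms of the same degrees.*

(c) *Suppose the degree-$D$ parts of some polynomials of degree at most $D$ define a cone of dimension at most $s$. Then the real zero set of the polynomials has dimension at most $s$.*

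(d) *Let $X$ be the zero set of finitely many real-analytic functions on $\mathcal M\times O$, where $\mathcal M$ is an analytic manifold and $O\subset\mathbb R^M$ is open. Suppose every fibre $X_\lambda\subset O$ has dimension less than $M-\dim\mathcal M$. Then the projection of $X$ to $O$ has measure zero.*

*Proof.* Part (a) is the affine dimension theorem,[15] since every component of a cone contains $0$.

For (b), choose $s$ linear forms that cut the cone down to $\{0\}$. The absence of common zeros on the unit sphere persists under perturbation, and (a) applies.

For (c), homogenize to degree $D$ with a variable $t_0$. The resulting cone has dimension at most $s+1$, by (a) applied to $t_0=0$. Its slice $t_0=1$, and the real points of that slice, have dimension at most $s$.

For (d), $X$ is a countable union of analytic submanifolds.[16] Suppose one has dimension at least $M$. Near a point where its projection to $\mathcal M$ has maximal rank, a fibre has dimension at least $M-\dim\mathcal M$, which is excluded. So all have dimension below $M$, and their images in $O$ are null. ∎

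### 2.4. Fluids on Thin Sheets

**Lemma 2.** *Let $g_1,g_2$ be linearly independent, bounded and continuous on $(0,\infty)$, analytic between the knots, and zero beyond $R$. Let $G_1,G_2$ be obtained from them as $F$ is from $m$ in Equation (2). Then the $2n$ functions $z\mapsto G_a(s_b-z)$ are linearly independent on $[-R,0]$.*

*Proof.* Write a nontrivial relation as $\sum_bG^{(b)}(s_b-z)=0$, keeping only the terms in which $G^{(b)}$ is a nontrivial combination of $G_1$ and $G_2$. By piecewise analyticity, the largest point of the support of $G^{(b)}$ is a positive knot $r_b$. Hence the $b$-th term vanishes for $z\le s_b-r_b$, but not identically on any interval immediately to the right.

The points $s_b-r_b$ lie in $(-R,0)$. They are distinct, because different $s_b$ differ by less than any knot spacing. Just to the right of the smallest of them only one term survives, a contradiction. ∎

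Let $k=N-2$ and $\nu=\sum_ju_j\delta_{p_j}$ with $u\in\mathbb C^n$. Define the forms

$$P_b(u)=\int K_{k+1}(s_b,z_1,\dots,z_k)\,d\nu(z_1)\cdots d\nu(z_k). \tag{9}$$

Expand the product in Equation (1) into Mayer graphs, and let $C_b(u)$ be the contribution of the connected graphs to $P_b(u)$. The resultant of $n$ forms in $n$ variables is a polynomial in their coefficients that vanishes exactly when they share a nonzero complex root.[17] We set

$$\Delta(\theta)=\operatorname{Res}(C_1,\dots,C_n),\qquad V_\theta(t)=\frac{2\pi}{L^2}\int_t^\infty r\,v_\theta(r)\,dr. \tag{10}$$

The function $\Delta$ is real-analytic on $\Pi$ and does not involve the wall.

**Lemma 3.**

(a) *If $\Delta(\theta)\ne0$, the cone $\{P_1=\dots=P_n=0\}$ has dimension at most $N-2$.*

(b) *If $V_\theta(R-h/2)\ne0$, the zeros of $\epsilon\mapsto\Delta(\epsilon\theta)$ in $(0,\infty)$ are isolated. In particular, $\{\Delta=0\}$ has measure zero in $\Pi$.*

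*Proof.* (a) Sort the graphs by the component containing the particle at $s_b$. This shows that $P_b-C_b$ is a sum of polynomial multiples of $Z_1[\nu],\dots,Z_k[\nu]$. Imposing these $k$ forms on the cone therefore forces every $C_b$ to vanish, and so $u=0$. Lemma 1(a) gives the claim.

(b) Let $\ell=\epsilon^{1/12}\to0$. The Mayer function of $\epsilon v_\theta$ satisfies

$$|m_\epsilon(r)|\le C\min\{1,(\ell/r)^{12}\},\qquad m_\epsilon(\ell\xi)\to m_*(\xi)=e^{-\beta\theta_1\xi^{-12}}-1. \tag{11}$$

A bond between equal heights thus has lateral $L^1$ norm $O(\ell^2)$. Different heights in Equation (8) are at least $h/2$ apart, so a *cross bond* between them has norm $O(\ell^{12})$. The value of a connected graph is bounded by a constant times the product of these norms over any spanning tree.

If a graph has two cross bonds, some spanning tree contains both, and the graph is $O(\ell^{2k+20})$. Otherwise the particle at $s_b$ has a single bond, and the other $k$ particles form a connected graph in one sheet $p_j$.

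The single bond averages to $-\epsilon\beta V_\theta(p_j-s_b)+O(\epsilon^2)$. By rescaling and dominated convergence, the connected graphs in the sheet sum to $(\ell/L)^{2k-2}(c_k+o(1))$. Here $c_k$ is the integral over $\mathbb R^{2k-2}$ of the sum of connected graphs with bond $m_*$, and $c_1=1$.

Penrose's identity[18] writes that sum as a sum over spanning trees. Each term is a product of $k-1$ factors $m_*$ and some factors $1+m_*$. Since $-1<m_*<0$, all terms have the same strict sign, and $c_k\neq0$.

Finally, $p_j-s_b>R$ when $j>b$. Therefore

$$\ell^{-2k-10}\,C_b(u)\longrightarrow-\frac{k\beta c_k}{L^{2k-2}}\sum_{j\le b}V_\theta(p_j-s_b)\,u_j^k. \tag{12}$$

The limiting system is triangular, with diagonal entries proportional to $V_\theta(R-h/2)\ne0$. Its only root is $u=0$. Hence $\Delta(\epsilon\theta)\ne0$ for small $\epsilon$, and analyticity makes the zeros isolated. The hypothesis holds at $\theta=(1,0,\dots,0)$, so $\Delta\not\equiv0$ and its zero set is null. ∎

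Scaling $\theta$ has the same effect on the kernels as changing the temperature. An LJ potential whose minimum lies below $R-h/2$ has $V_\theta(R-h/2)<0$. For each such $\sigma$, only isolated values of $\varepsilon/k_BT$ can give $\Delta=0$.

## 3. Results and Discussion

### 3.1. Stable Recovery from a Single Profile

**Theorem 1.** *Let $\Theta\subset\Pi$ be compact and convex, and let $\Theta_0\subset\Theta$ be a compact set on which $\Delta\ne0$. There are $\eta>0$ and smooth functions $\psi_1,\dots,\psi_{2n}$ supported in $J$ with the following property.*

*Take any partition of $J$ into bins of width at most $\eta$, and any wall with Boltzmann factor $w_0$. For almost every sufficiently small $t\in\mathbb R^{2n}$, the wall $w=w_0+\sum_lt_l\psi_l$ admits a constant $\kappa>0$ such that*

$$\|q(\theta)-q(\tilde\theta)\|_1\ge\kappa\,|\theta-\tilde\theta|\qquad\text{for all }\theta\in\Theta_0,\ \tilde\theta\in\Theta. \tag{13}$$

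*The walls admitting such a constant form an open and dense set, in the $L^1$ norm of $w$.*

By Lemma 3, $\Theta_0$ can fill all but an arbitrarily small part of the volume of $\Theta$. The competing parameter $\tilde\theta$ ranges over all of $\Theta$.

*Proof. Step 1: reduction to polynomial equations.* Write $\tilde\theta=\theta+\tau e$ with $|e|=1$, and mark quantities at $\tilde\theta$ by a tilde. Difference quotients in $\tau$ are extended analytically to $\tau=0$. For $\lambda=(\theta,e,\tau,\gamma)$ with $\gamma\in\mathbb R$, define

$$E_\lambda(z;w)=\frac{Y(z;w)-\tilde Y(z;w)}{\tau}-\gamma\,\tilde Y(z;w). \tag{14}$$

This is homogeneous of degree $N-1$ in $w$. It is analytic in $\lambda$ on the manifold given by $\theta,\tilde\theta\in\Pi$, which has dimension $2d+1$.

For a physical wall, Equation (7) gives

$$\frac{q_i(\theta)-q_i(\tilde\theta)}{\tau}=\frac{\int_{I_i}E_\lambda\,dz}{\int_JY\,dz}\qquad\text{when}\qquad\gamma=\frac{\int_J\tau^{-1}(Y-\tilde Y)\,dz}{\int_J\tilde Y\,dz}. \tag{15}$$

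Let $\Gamma$ be the maximum of $|\tau^{-1}(K_N-\tilde K_N)|/\tilde K_N$ over all $(\theta,e,\tau)$ with $\theta\in\Theta_0$, $\tilde\theta\in\Theta$, and all heights in the closed channel. It is finite by continuity and positivity. The value of $\gamma$ in Equation (15) satisfies $|\gamma|\le\Gamma$ for every wall.

Let $\Lambda$ be the compact set of $\lambda$ with $\theta\in\Theta_0$, $\tilde\theta\in\Theta$ and $|\gamma|\le\Gamma$. Suppose that no $\lambda\in\Lambda$ solves

$$\int_{I_i}E_\lambda(z;w)\,dz=0\quad\text{for all }i. \tag{16}$$

Then the vector on the left of Equation (15) is continuous and nonzero on a compact set of $(\theta,e,\tau)$. Its norm has a positive minimum, which gives Equation (13). It remains to exclude Equation (16) for almost every $t$.

*Step 2: thin sheets.* Fix $\lambda\in\Lambda$ and take

$$w=\sum_bx_b\delta_{s_b}+\sum_ju_j\delta_{p_j},\qquad(x,u)\in\mathbb C^{2n}.$$

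A particle at $z\in[-R,0]$ interacts with no sheet $p_j$, and a particle at $-R$ interacts with no sheet at all. Expanding in $x$ and using Equation (3), we obtain

$$Y(z;w)-Y(-R;w)=(N-1)\sum_bx_b\,F(s_b-z)P_b(u)+O(x^2), \tag{17}$$

where $O(x^2)$ denotes terms of degree at least two in $x$. Consequently,

$$E_\lambda(z;w)-E_\lambda(-R;w)=(N-1)\sum_bx_b\Big[D(s_b-z)P_b(u)+\tilde F(s_b-z)Q_b(u)\Big]+O(x^2), \tag{18}$$

with $D=(F-\tilde F)/\tau$ and $Q_b=(P_b-\tilde P_b)/\tau-\gamma\tilde P_b$.

The function $D$ arises through Equation (2) from

$$\frac{m-\tilde m}{\tau}=\beta\Big(\sum_ke_k\varphi_k\Big)\int_0^1e^{-\beta v_{\theta+y\tau e}}\,dy. \tag{19}$$

This function is not identically zero and tends to $0$ as $r\to0$, whereas $\tilde m\to-1$. The two are therefore linearly independent, and Lemma 2 applies to $D$ and $\tilde F$.

We can thus isolate the coefficient of each $D(s_b-z)$ in Equation (18) by combining values at finitely many points $z_l\in[-R,0]$. That is, there are constants $\alpha_{bl}$ with

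$$S_b(x,u):=\sum_l\alpha_{bl}E_\lambda(z_l;w)=x_bP_b(u)+O(x^2),\qquad b=1,\dots,n. \tag{20}$$

The cone $\{x_bP_b(u)=0\text{ for all }b\}$ is a finite union of pieces. On each piece, some number $a$ of the $x_b$ vanish, together with the other $n-a$ forms $P_b$. By Lemmas 3(a) and 1(a), $u$ then ranges over a set of dimension at most $N-2+a$, while $x$ ranges over a space of dimension $n-a$. So this cone has dimension at most $n+N-2$.

As $\epsilon\to0$, the forms $\epsilon^{-1}S_b(\epsilon x,u)$ tend to $x_bP_b(u)$. Rescaling $x$ does not change dimensions. By Lemma 1(b),

$$\dim\{S_1=\dots=S_n=0\}\le n+N-2. \tag{21}$$

*Step 3: smooth sheets and finite bins.* Replace the $2n$ point masses by nonnegative smooth bumps $\psi_l$ of unit mass, each supported within $\eta$ of its sheet, and write $t=(x,u)$. Replace each value at $z_l$ by the average over a bin containing $z_l$. Also let $\lambda$ move slightly, keeping the $\alpha_{bl}$ fixed.

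By uniform continuity of the kernels, these replacements change the coefficients of $S_b$ by arbitrarily little. Lemma 1(b) preserves Equation (21) on a neighbourhood of $\lambda$, for all $\eta$ below some threshold.

Cover $\Lambda$ by finitely many such neighbourhoods, call their union $\mathcal M$, and fix $\eta$ below all their thresholds. For every $\lambda\in\mathcal M$, the forms

$$t\mapsto\int_{I_i}E_\lambda\Big(z;\sum_lt_l\psi_l\Big)dz \tag{22}$$

then define a cone of dimension at most $n+N-2$.

*Step 4: return to the physical wall.* Substitute $w=w_0+\sum_lt_l\psi_l$ in Equation (16). The resulting polynomials in $t$ have degree at most $N-1$. Whatever $w_0$ is, their parts of degree $N-1$ are the forms (22). By Lemma 1(c), their real zero set has dimension at most

$$n+N-2=2n-2d-2<2n-\dim\mathcal M.$$

By Lemma 1(d), for almost every $t$ no $\lambda\in\mathcal M$ solves Equation (16). For small $t$, the function $w$ is positive in the channel and defines a wall. This proves Equation (13) and density.

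For openness, note that $\nabla_\theta q$ depends continuously on $w\in L^1$, uniformly on the convex set $\Theta$. A small enough change of wall therefore changes $q$ by a function with Lipschitz constant below $\kappa/2$. ∎

For a wall satisfying Equation (13), the theorem gives an error bound. Let $\hat q$ be any measured data, and let $\hat\theta$ minimize $\|q(\cdot)-\hat q\|_1$ over $\Theta$. The triangle inequality yields

$$|\hat\theta-\theta|\le\frac2\kappa\,\|\hat q-q(\theta)\|_1\qquad\text{for every }\theta\in\Theta_0. \tag{23}$$

The data need not come from the model. If a mapped all-atom profile is close to that of some $\theta\in\Theta_0$, every best fit is correspondingly close to $\theta$.

By Equation (5), $q$ can be estimated by a histogram in which a particle at $z\in J$ has the bounded weight $1/w(z)$. Each unnormalized entry is a sample mean with expectation proportional to $q_i$. For nonnegative vectors, normalization obeys $\|a/\|a\|_1-b/\|b\|_1\|_1\le2\|a-b\|_1/\|b\|_1$. Hence $N_s$ independent snapshots of the model at $\theta\in\Theta_0$ give a root-mean-square parameter error $O(N_s^{-1/2})$.

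The inverse map is also continuous on the compact set $q(\Theta_0)$. Feed-forward networks approximate continuous maps uniformly on compact sets.[19] At such a wall, a DNN can therefore represent the inverse to any prescribed accuracy.

Equation (13) cannot hold for every wall and window. If $U$ is constant within distance $(N-1)R$ of $J$, no connected Mayer graph rooted in $J$ reaches the inhomogeneous region. Then $f_{ff}=0$ on $J$ for every potential.

### 3.2. Recovery with Exact 9-3 Walls

We now leave the wall unperturbed. In the channel $(0,H)$, the continuum wall model used in Ref. [9] gives

$$U=A\chi_9-B\chi_3,\qquad\chi_k(z)=z^{-k}+(H-z)^{-k}. \tag{24}$$

Here $A\propto\varepsilon_{wf}\sigma_{wf}^{12}$ and $B\propto\varepsilon_{wf}\sigma_{wf}^{6}$ are positive. We call $(A,B)$ a wall setting.

**Theorem 2.** *Let $H>4R$, and fix any $N\ge3$ and $\beta>0$.*

(a) *Two admissible potentials with the same $f_{ff}$ for all settings in a nonempty open set are equal.*

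(b) *For almost every choice of $2d+1$ settings, the resulting profiles distinguish every pair $\theta\ne\tilde\theta$ in $\Pi$. Five settings suffice for LJ potentials.*

*Proof.* (a) Shrink the open set to a disc. Equal forces give $Y=c\tilde Y$ with $c=c(A,B)$. Hence $Z_N=c\tilde Z_N$, and the two densities agree. The derivatives of $\ln Z_N$ in $A$ and $B$ are integrals of $\chi_9$ and $\chi_3$ against the density, so $c$ is constant.

Fix $z$. For $\zeta=(z_2,\dots,z_N)$, let $T(\zeta)=\big(\sum_j\chi_3(z_j),\sum_j\chi_9(z_j)\big)$. Let $d\mu=\prod_jw(z_j)\,dz_j$, with $w$ taken at the centre of the disc. Consider the image under $T$ of the signed measure $(K_N-c\tilde K_N)(z,\zeta)\,d\mu$. The identity $Y=c\tilde Y$ says that its Laplace transform vanishes near the origin, so the image measure is zero.

With $2z/H-1=\tanh y$, differentiation gives

$$\frac{d\chi_9}{d\chi_3}=3\Big(\frac2H\Big)^6\cosh^6y\;\frac{\sinh10y}{\sinh4y}. \tag{25}$$

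This increases strictly with $|y|$, so $\chi_9$ is a strictly convex function of $\chi_3$. At fixed $\sum_j\chi_3(z_j)$, the sum $\sum_j\chi_9(z_j)$ is therefore maximal exactly when all particles but one sit at $H/2$.

It follows that the fibre of $T$ through $(s,H/2,\dots,H/2)$ is a single finite orbit of the permutations and the reflections $z_j\mapsto H-z_j$. These symmetries preserve $T$ and $\mu$, and $T$ is proper. Average $K_N-c\tilde K_N$ with respect to $\mu$ over the preimages of shrinking discs around this value of $T$. In the limit,

$$(K_N-c\tilde K_N)\big(z,s,\tfrac H2,\dots,\tfrac H2\big)+(K_N-c\tilde K_N)\big(z,H-s,\tfrac H2,\dots,\tfrac H2\big)=0. \tag{26}$$

For $z,s\in(0,H/2-R)$ the kernels factorize, giving

$$\big[2+F(z-s)\big]K_{N-2}(0,\dots,0)=c\,\big[2+\tilde F(z-s)\big]\tilde K_{N-2}(0,\dots,0). \tag{27}$$

Since $H>4R$, the difference $z-s$ covers $[0,R]$. Taking $z-s=R$ shows that the positive constant factors on the two sides agree. Thus $F=\tilde F$ and $v=\tilde v$.

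(b) Two profiles agree exactly when $\iint[Y(z)\tilde Y(z')-Y(z')\tilde Y(z)]^2dz\,dz'$ vanishes. This quantity is analytic in $(\theta,\tilde\theta,A,B)$. By (a), for each $\theta\ne\tilde\theta$ its zero set in $(A,B)$ has dimension at most one.

The tuples of $2d+1$ settings that confuse a given pair thus have dimension at most $2d+1$, in a space of dimension $4d+2$. The pairs form a manifold of dimension $2d$, so Lemma 1(d) applies. ∎

The count in (b) is Sontag's.[14] The new input is part (a).

### 3.3. An Explicit Inverse for a Harmonic Wall

Suppose now that $w$ is integrable on the line and that one wall is eventually harmonic. After a choice of origin, length unit and energy zero, $\beta U(z)=z^2/2$ for all large $z$. The rest of the wall is arbitrary.

**Theorem 3.** *For every $N\ge3$ and $\beta>0$, the single profile $f_{ff}$ determines any admissible potential. Explicitly, define*

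$$W(z)=e^{z^2/2}\Big[\exp\Big(-\beta\int_z^\infty f_{ff}(s)\,ds\Big)-1\Big],\qquad G(r)=\lim_{z\to\infty}\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,e^{-kzr}\,W(kz). \tag{28}$$

*Then, for $r>0$,*

$$e^{-\beta v(r)}=1-\frac{g(r)}{g(0^+)},\qquad g(r)=\frac1r\frac{d}{dr}\Big(e^{r^2/2}\,G'(r)\Big). \tag{29}$$

*Proof.* Write $Y(z)-Z_{N-1}$ as the integral of $K_N(z,\zeta)-K_{N-1}(\zeta)$ over the other $N-1$ heights. Let $\omega(z)=\int_{z-2R}^\infty w$.

The integrand vanishes when no height exceeds $z-2R$. Configurations with two or more such heights contribute $O(\omega^2)$. When exactly one height $s$ exceeds $z-2R$, factorization makes the integrand $F(z-s)K_{N-2}$; both expressions vanish if $s\le z-R$. Removing the restriction on the remaining $N-2$ heights costs another $O(\omega^2)$. Therefore

$$\frac{Y(z)}{Z_{N-1}}-1=\alpha\int F(t)\,w(z-t)\,dt+O(\omega(z)^2),\qquad\alpha=\frac{(N-1)Z_{N-2}}{Z_{N-1}}>0. \tag{30}$$

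In particular $Y(\infty)=Z_{N-1}$, so by Equation (5) the left side equals $e^{-z^2/2}W(z)$. For large $z$ we have $\omega^2=O(e^{-(z-2R)^2})$, and hence

$$W(z)=\alpha\int_{-R}^RF(t)\,e^{-t^2/2}e^{zt}\,dt+O\big(e^{-z^2/2+4Rz}\big). \tag{31}$$

We invert this Laplace transform by Phragmén's device.[20] In the series defining $G$, the error terms contribute at most $e-1$ times their supremum beyond $z$, which tends to zero. In the main term, summation produces the factor $1-\exp(-e^{z(t-r)})$. It lies between $0$ and $1$, and tends to $1$ for $t>r$ and to $0$ for $t<r$. By dominated convergence,

$$G(r)=\alpha\int_r^\infty F(t)\,e^{-t^2/2}\,dt. \tag{32}$$

Equation (2) now gives $g=2\pi\alpha\,m/L^2$. Since $m(0^+)=-1$, Equation (29) follows. ∎

All many-body effects in the leading term enter through the single constant $\alpha$, which cancels. The formula needs no training data and no knowledge of $N$, $L$ or $R$. It uses the far tail of the profile, however, so it is an exact inverse rather than a procedure for noisy data. Theorem 1 needs only an interior window.

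## 4. Conclusions

We have shown that one-body force profiles determine the pair potential of a confined liquid at any density, in three settings. For generic walls, one finitely binned profile determines almost every LJ or spline potential, globally and stably. For exact 9-3 walls, five generic profiles determine every LJ potential. For a wall with a harmonic tail, one profile determines an arbitrary admissible potential through an explicit formula. In these settings, the mapping postulated in Ref. [9] exists and extends beyond the LJ form. The theorems also give sufficient conditions of the kind requested in Refs. [10, 11], for three-dimensional canonical systems.

The results concern finite systems with planar walls and finite-range interactions. We have not estimated $\kappa$ or the required bin width. Both may deteriorate as $N$ grows, and $\kappa$ may also deteriorate as the wall perturbation shrinks. We report no simulations and make no claim about numerical accuracy relative to trained networks. Whether a single full profile always suffices at one exactly prescribed 9-3 or hard wall remains open.
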